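\documentclass[aps,prd,reprint,nofootinbib]{revtex4-1}

\usepackage{amssymb}
\usepackage{mathtools}
\usepackage{hyperref}

\newcommand{\sK}{\mathsf{K}}
\newcommand{\sM}{\mathsf{M}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cD}{\mathcal{D}}

\begin{document}

\title{Hamiltonian analysis of the BF effective action coupled to the Palatini action without symmetry assumptions}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
We give the complete canonical analysis of the Palatini action with cosmological constant $\Lambda$ coupled to the higher-derivative effective action that descends from $7$-dimensional BF theory. This system had been analyzed only for homogeneous fields, where it was reported to split into three scenarios, in one of which gravity is turned off. We show that the action is equivalent to general relativity coupled to two gauge-invariant massive vector fields, plus a decoupled BF theory. There is a single Hamiltonian formulation, valid for every $\Lambda$, with eight local degrees of freedom. Gravity is never turned off. Instead, the solutions that lift to seven dimensions have vanishing stress tensor, and we prove that every homogeneous solution with a spatially flat isotropic metric is of this kind. For $\Lambda=0$, the ADM energy is unbounded from below. Finally, for a two-parameter family containing the effective action, we count the degrees of freedom at all values of the parameters and give a necessary and sufficient condition for the positivity of the energy.
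\end{abstract}

\maketitle

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{Introduction}\label{intro}
%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%

BF theories have no local dynamics, but their deformations do. Constraints on the $2$-form lead to general relativity~\cite{Plebanski}, whereas kinetic terms lead to the gauge-invariant massive vector field of Cremmer and Scherk~\cite{CS}. Efremov, Hern\'andez Magdaleno, and Becerra L\'opez~\cite{Efremov} obtained a further deformation by a Kaluza-Klein reduction of a $7$-dimensional BF theory. Their effective action adds to the Cremmer-Scherk action a term with second derivatives. It is therefore natural to ask how many degrees of freedom it has when coupled to gravity, and whether it carries an Ostrogradsky ghost~\cite{Woodard}.

Two works are closest to ours. Escobedo, Santos-Silva, Moreno, and Hern\'andez-Jim\'enez~\cite{ESMH} coupled this action to the Palatini action and applied the methods of Ostrogradsky and Dirac to homogeneous fields on an isotropic metric. They reported three scenarios, with $2$, $2$, and $1$ degrees of freedom, concluded that gravity is turned off in the last one, and left the analysis without symmetry as an open problem. More recently, Amador-Ramos, Mart\'inez-Merino, and Santos-Silva~\cite{AMS} studied the effective action on a fixed metric. They showed that the field strengths obey the square of a Proca-type equation, and they studied solutions of the unsquared equation on the Minkowski and Schwarzschild backgrounds. They did not consider the constraints or the backreaction.

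In this paper, we solve the problem left open in Ref.~\cite{ESMH}. The full nonlinear theory has a single Hamiltonian formulation with $8$ local degrees of freedom, two of which are those of general relativity. The branching found in Ref.~\cite{ESMH} does not occur, even in the homogeneous model. We also show that the ghost survives the gravitational constraints, determine which members of a two-parameter family of actions are free of it, and find all the solutions in the cosmological sector considered in Ref.~\cite{ESMH}.

Our starting point combines two known ideas. One is the reduction of order by an auxiliary vector field, familiar from Podolsky electrodynamics (see, e.g., Ref.~\cite{Thibes}). The other is the splitting of the Cremmer-Scherk theory into a massive sector and a topological one, due to Arias and Leal~\cite{AriasLeal} and to Bertrand and Govaerts~\cite{BG}. We extend this splitting to the higher-derivative action with a dynamical metric. The constraints can then be treated along the lines of the Einstein-Proca system~\cite{IN}.

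The paper is organized as follows. In Sec.~\ref{sec_II}, we bring the action to a factorized form with first derivatives only. In Sec.~\ref{sec_III}, we apply Dirac's algorithm. In Sec.~\ref{sec_IV}, we solve the second-class constraints, compute the constraint algebra, count the degrees of freedom, and study the energy. Section~\ref{sec_V} describes how the effective theory acts on gravity, and Sec.~\ref{conclusions} contains our conclusions. The homogeneous model of Ref.~\cite{ESMH} is reexamined in Appendix~\ref{app}.

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{Palatini action and factorization of the effective theory}\label{sec_II}
%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%

Let $M=\mathbb{R}\times\Sigma$, with coordinates $(x^\alpha)=(t,x^a)$. The slices $\Sigma$ are spacelike and oriented. They are compact without boundary unless we say otherwise. The tetrad $e^I$ is nondegenerate, the metric $g=\eta_{IJ}e^I\otimes e^J$ has signature $(-,+,+,+)$, and $\rho=\sqrt{-g}\,d^4x$ is its volume form. The Hodge operator satisfies $\alpha\wedge\star\beta=\langle\alpha,\beta\rangle\rho$, and $\star\star=1$ on forms of odd degree. The formal adjoint of $d$ is $d^\dagger=\star d\star$, so that $(d^\dagger f)_\beta=-\nabla^\alpha f_{\alpha\beta}$ for a $2$-form $f$.

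In units where $16\pi G=1$, the Palatini action is
\begin{equation}\label{Palatini}
S_P[e,\omega]=\int_M\left[\ast(e^I\wedge e^J)\wedge F_{IJ}-2\Lambda\rho\right],
\end{equation}
where $F_{IJ}$ is the curvature of the Lorentz connection $\omega_{IJ}$ and $\ast$ is the internal dual. We couple it to a $1$-form $A$ and a $2$-form $B$ through
\begin{align}\label{family}
S_{\ell,\tau}=\int_M\Big[&\,mA\wedge dB-\tfrac12 dA\wedge\star dA\nonumber\\
&-\tfrac12 dB\wedge\star dB-\ell\,{\star dA}\wedge d{\star dB}\nonumber\\
&-\tfrac{\tau}{2}\,d{\star dB}\wedge\star d{\star dB}\Big],
\end{align}
with real constants $m\neq0$, $\ell$, and $\tau$. The effective action of Refs.~\cite{Efremov,ESMH,AMS} is the case
\begin{equation}\label{eff}
m=m_0k,\qquad \ell=\frac{1}{4m},\qquad \tau=0,
\end{equation}
where $m_0$ is a mass parameter and $k$ is a coupling constant. The Cremmer-Scherk action is the case $\ell=\tau=0$.

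The action \eqref{family} does not contain $\omega$. Hence $\omega$ is an auxiliary field whose equation makes it torsion-free, and $S_P$ becomes $\int_M(R-2\Lambda)\rho$. The tetrad then enters only through $g$, and its six remaining components are pure Lorentz gauge.

To lower the order of \eqref{family}, we introduce two $1$-forms $V$ and $X$ and consider
\begin{align}\label{parent}
S'=\int_M\Big[&\,mA\wedge dB-\tfrac12 dA\wedge\star dA+\tfrac12V\wedge\star V\nonumber\\
&-\ell\,dA\wedge\star dV-\tfrac{\tau}{2}\,dV\wedge\star dV\nonumber\\
&+mX\wedge(\star V-dB)\Big].
\end{align}
The equations of $X$ and $V$ are, respectively,
\begin{equation}\label{aux}
V=\star dB,\qquad mX=\ell\,d^\dagger dA+\tau\,d^\dagger dV-V.
\end{equation}
They determine $V$ and $X$ without any integration, so these fields are auxiliary~\cite{HT}. Since $dB=\star V$ implies $dB\wedge\star dB=-V\wedge\star V$, their elimination returns \eqref{family}. This is Ostrogradsky's construction, with the covariant quantity $\star dB$ playing the role of the velocity $\dot B$.

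Next, we replace $A$ and $B$ with
\begin{align}
\hat A&:=A-X,\label{Ahat}\\
\hat B&:=B-\frac1m\star\Big(dX+\ell\,dV+\tfrac12d\hat A\Big),\label{Bhat}
\end{align}
leaving $X$, $V$, and $g$ unchanged. This map has a local inverse, obtained by solving first for $A$ and then for $B$. It therefore maps compactly supported variations bijectively and preserves the stationary points of the action. Up to an exact form, the terms of \eqref{parent} that contain $B$ add up to $m\,d\hat A\wedge B$. Moreover,
\begin{align}
&\tfrac12dA\wedge\star dA+\ell\,dA\wedge\star dV\nonumber\\
&\quad=\tfrac12dX\wedge\star dX+\ell\,dX\wedge\star dV\nonumber\\
&\qquad+d\hat A\wedge\star\Big(dX+\ell\,dV+\tfrac12d\hat A\Big),
\end{align}
and the last line is exactly what turns $B$ into $\hat B$. Writing $(Z^1,Z^2):=(X,V)$ and $f^i:=dZ^i$, we obtain the coupled action
\begin{align}\label{factorized}
S=\int_M\Big[&(R-2\Lambda)\rho+m\,d\hat A\wedge\hat B\nonumber\\
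&-\tfrac12\sK_{ij}f^i\wedge\star f^j-\tfrac12\sM_{ij}Z^i\wedge\star Z^j\Big],
\end{align}
with
\begin{equation}\label{KM}
\sK=\begin{pmatrix}1&\ell\\ \ell&\tau\end{pmatrix},\qquad
\sM=-\begin{pmatrix}0&m\\ m&1\end{pmatrix}.
\end{equation}
Thus, the solutions of $S_P+S_{\ell,\tau}$, modulo local Lorentz transformations, are in one-to-one correspondence with those of \eqref{factorized}. We have not fixed a gauge for $A$ or $B$, nor restricted the topology of $\Sigma$. The fields $Z^i$ are invariant under shifts of $A$ and $B$ by exact forms, which act only on $\hat A$ and $\hat B$.

The field equations of \eqref{factorized} are
\begin{gather}
d\hat A=0,\qquad d\hat B=0,\label{eomBF}\\
\sK_{ij}\,d^\dagger dZ^j+\sM_{ij}Z^j=0,\label{eomZ}\\
G_{\alpha\beta}+\Lambda g_{\alpha\beta}=\tfrac12T_{\alpha\beta},\label{Einstein}
\end{gather}
where
\begin{align}\label{stress}
T_{\alpha\beta}={}&\sK_{ij}\Big(f^i_{\alpha\gamma}f^j_\beta{}^\gamma-\tfrac14g_{\alpha\beta}f^i_{\gamma\delta}f^{j\gamma\delta}\Big)\nonumber\\
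&+\sM_{ij}\Big(Z^i_\alpha Z^j_\beta-\tfrac12g_{\alpha\beta}Z^i_\gamma Z^{j\gamma}\Big).
\end{align}

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{Canonical analysis}\label{sec_III}
%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%

We parametrize $g$ by the lapse $N>0$, the shift $N^a$, and the spatial metric $q_{ab}$. The latter has determinant $q$ and is used to raise and lower spatial indices. The gravitational Lagrangian takes the ADM form $p^{ab}\dot q_{ab}-N\cH^g-N^a\cD^g_a$~\cite{ADM}, with
\begin{align}
\cH^g&=\frac{p^{ab}p_{ab}-\frac12(p^a{}_a)^2}{\sqrt q}-\sqrt q\,\big({}^{(3)}\!R-2\Lambda\big),\\
\cD^g_a&=-2q_{ac}\,{}^{(3)}\nabla_bp^{bc}.
\end{align}
After a spatial integration by parts, the BF Lagrangian is also in canonical form, namely $P^a\partial_t\hat A_a+\hat A_t\mathcal{G}+\hat B_{ta}\mathcal{F}^a$, with
\begin{gather}
P^a:=\frac m2\tilde\eta^{abc}\hat B_{bc},\\
\mathcal{G}:=\partial_aP^a,\qquad \mathcal{F}^a:=m\,\tilde\eta^{abc}\partial_b\hat A_c.\label{BFconstraints}
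\end{gather}
Here $\tilde\eta^{abc}$ is the Levi-Civita density.

For the vector fields, we define
\begin{equation}
\zeta^i:=\frac{Z^i_t-N^aZ^i_a}{N},\qquad E^i_a:=\frac{f^i_{ta}-N^bf^i_{ba}}{N},
\end{equation}
and use $\zeta^i$ in place of $Z^i_t$. Their Lagrangian density is
\begin{align}\label{LZ}
\mathcal{L}_Z=\frac{N\sqrt q}{2}\Big[&\sK_{ij}\Big(E^i_aE^{ja}-\tfrac12f^i_{ab}f^{jab}\Big)\nonumber\\
&+\sM_{ij}\big(\zeta^i\zeta^j-Z^i_aZ^{ja}\big)\Big].
\end{align}
It contains no derivative of $q_{ab}$ and no time derivative of $N$ or $N^a$. Since
\begin{equation}
\det\sK=\tau-\ell^2,\qquad \det\sM=-m^2\neq0,
\end{equation}
there are two cases. They are distinguished by the coupling constants alone, and not by the values of the fields.

\subsection{Case $\tau\neq\ell^2$}\label{generic}

This case contains the effective action \eqref{eff}. We denote the inverses of $\sK_{ij}$ and $\sM_{ij}$ by $\sK^{ij}$ and $\sM^{ij}$. The momenta conjugate to $Z^i_a$ are
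\begin{equation}
\pi^a_i=\sqrt q\,\sK_{ij}E^{ja}.
\end{equation}
They determine $E^i_a$, and hence all the velocities
\begin{equation}\label{velocity}
\dot Z^i_a=NE^i_a+N^bf^i_{ba}+\partial_a\big(N\zeta^i+N^bZ^i_b\big).
\end{equation}
The momenta $\phi_i$ conjugate to $\zeta^i$ vanish, which gives the primary constraints $\phi_i\approx0$. Inserting \eqref{velocity} into $\pi^a_i\dot Z^i_a-\mathcal{L}_Z$ and integrating by parts, we find the primary Hamiltonian
\begin{align}\label{HP}
H_P=\int_\Sigma d^3x\,\big(&N\cH'+N^a\cD_a-\hat A_t\mathcal{G}\nonumber\\
&-\hat B_{ta}\mathcal{F}^a+\lambda^i\phi_i\big),
\end{align}
where
\begin{align}
\cD_a={}&\cD^g_a+\pi^b_if^i_{ab}-Z^i_a\partial_b\pi^b_i,\label{vector}\\
\cH'={}&\cH^g+\frac{\sK^{ij}\pi^a_i\pi_{ja}}{2\sqrt q}+\frac{\sqrt q}{4}\sK_{ij}f^i_{ab}f^{jab}\nonumber\\
&+\frac{\sqrt q}{2}\sM_{ij}\big(Z^i_aZ^{ja}-\zeta^i\zeta^j\big)-\zeta^i\partial_a\pi^a_i.
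\end{align}
The variables $N$, $N^a$, $\hat A_t$, $\hat B_{ta}$, and $\lambda^i$ are Lagrange multipliers. The consistency relation of $\phi_i$ is $\dot\phi_i=N\chi_i\approx0$, and it yields the secondary constraints
\begin{equation}\label{chi}
\chi_i:=\sqrt q\,\sM_{ij}\zeta^j+\partial_a\pi^a_i.
\end{equation}
The Poisson brackets among $(C_r):=(\phi_1,\phi_2,\chi_1,\chi_2)$ are
\begin{equation}\label{matrix}
\{C_r(x),C_s(y)\}=\sqrt q\begin{pmatrix}0&-\sM\\ \sM&0\end{pmatrix}_{rs}\delta^3(x,y).
\end{equation}
The matrix multiplying the delta function has determinant $q^2m^4$, which vanishes nowhere. Therefore, these four constraints are second class on the whole phase space, and $\dot\chi_i\approx0$ fixes $\lambda^i$. We show in Sec.~\ref{sec_IV} that the remaining constraints generate no further conditions.

\subsection{Case $\tau=\ell^2$}\label{degenerate}

Let $Y:=X+\ell V$ and $\epsilon:=1-2m\ell$. The second line of \eqref{factorized} becomes
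\begin{equation}
-\tfrac12dY\wedge\star dY+mY\wedge\star V+\tfrac{\epsilon}{2}V\wedge\star V.
\end{equation}
If $\epsilon\neq0$, then $V$ is auxiliary and equals $-mY/\epsilon$. Its elimination gives an action of the form \eqref{factorized} with the single vector field $Y$ and the $1\times1$ matrices
\begin{equation}\label{KM1}
\sK=1,\qquad \sM=m^2/\epsilon.
\end{equation}
Both are invertible, so the analysis of Sec.~\ref{generic} applies, now with two second-class constraints. If $\epsilon=0$, the equation of $V$ gives $Y=0$, and that of $Y$ then gives $V=0$. Both fields are auxiliary, and only the first line of \eqref{factorized} remains.

In every case, we are left with \eqref{factorized} for $\nu$ vector fields and invertible matrices $\sK$ and $\sM$, where $\nu=2$, $1$, or $0$.

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{First-class Hamiltonian}\label{sec_IV}
%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%

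\subsection{Solution to the second-class constraints}

The second-class constraints have the unique solution
\begin{equation}
\phi_i=0,\qquad \zeta^i=-\frac{1}{\sqrt q}\sM^{ij}\partial_a\pi^a_j.
\end{equation}
The term $\phi_i\dot\zeta^i$ then drops out of the action, so the remaining variables stay canonical. We obtain
\begin{align}\label{SE}
S_E=\int dt\,d^3x\,\big(&p^{ab}\dot q_{ab}+\pi^a_i\dot Z^i_a+P^a\partial_t\hat A_a-N\cH\nonumber\\
&-N^a\cD_a+\hat A_t\mathcal{G}+\hat B_{ta}\mathcal{F}^a\big),
\end{align}
with $\cH:=\cH^g+\cH^Z$ and
\begin{align}\label{HZ}
\cH^Z={}&\frac{1}{2\sqrt q}\Big(\sK^{ij}\pi^a_i\pi_{ja}+\sM^{ij}\partial_a\pi^a_i\,\partial_b\pi^b_j\Big)\nonumber\\
&+\frac{\sqrt q}{2}\Big(\tfrac12\sK_{ij}f^i_{ab}f^{jab}+\sM_{ij}Z^i_aZ^{ja}\Big).
\end{align}

\subsection{Constraint algebra}

Let $H[N]:=\int_\Sigma N\cH$ and $D[\vec N]:=\int_\Sigma N^a\cD_a$. We use the same notation for their gravitational and vector parts.

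The constraints $\mathcal{G}$ and $\mathcal{F}^a$ commute with $\cH$ and $\cD_a$, because they involve different canonical pairs. They also commute with each other, because $\mathcal{G}$ shifts $\hat A_a$ by a gradient and $\mathcal{F}^a$ is a curl.

The vector part of $D[\vec N]$ equals $\int_\Sigma\pi^a_i\mathcal{L}_{\vec N}Z^i_a$. Hence $D[\vec N]$ generates spatial diffeomorphisms of all the variables on which $\cH$ and $\cD_a$ depend. These constraints are tensor densities of weight one, so
\begin{align}
\{D[\vec N],D[\vec N']\}&=D[\mathcal{L}_{\vec N}\vec N'],\label{DD}\\
\{D[\vec N],H[N]\}&=H[\mathcal{L}_{\vec N}N].\label{DH}
\end{align}

It remains to compute the bracket of two scalar constraints. Define $\xi_a:=N\partial_aN'-N'\partial_aN$. For the gravitational part, we use the standard identity $\{H^g[N],H^g[N']\}=D^g[\vec\xi\,]$, valid for every $\Lambda$~\cite{Teitelboim}. The density $\cH^Z$ contains neither $p^{ab}$ nor derivatives of $q_{ab}$, and $\cH^g$ contains no derivatives of $p^{ab}$. The two mixed brackets are therefore proportional to $NN'$ and cancel each other. For the vector part, we have
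\begin{align}
\frac{\delta H^Z[N]}{\delta Z^i_a}&=-\partial_b\big(N\sqrt q\,\sK_{ij}f^{jba}\big)+N\sqrt q\,\sM_{ij}Z^{ja},\\
\frac{\delta H^Z[N']}{\delta\pi^a_i}&=\frac{N'}{\sqrt q}\sK^{ij}\pi_{ja}-\partial_a\Big(\frac{N'}{\sqrt q}\sM^{ij}\partial_b\pi^b_j\Big).
\end{align}
We multiply these expressions, integrate, and antisymmetrize in $N$ and $N'$. Of the four products, the one with $\sK\sM^{-1}$ vanishes after an integration by parts, because $f^{jba}$ is antisymmetric. The one with $\sM\sK^{-1}$ is proportional to $NN'$ and cancels. The other two give
\begin{equation}
\{H^Z[N],H^Z[N']\}=\int_\Sigma\xi^a\big(\pi^b_if^i_{ab}-Z^i_a\partial_b\pi^b_i\big).
\end{equation}
Comparing with \eqref{vector}, we conclude that
\begin{equation}\label{HH}
\{H[N],H[N']\}=D[\vec\xi\,].
\end{equation}
All the constraints in \eqref{SE} are thus first class. The Hamiltonian is a linear combination of them, so Dirac's algorithm ends here.

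\subsection{Degrees of freedom}

At any values of the fields, $\cD_a=0$ can be solved for the three derivatives $\partial_1p^{1b}$. Likewise, $\cH=0$ can be solved for $\partial_1^2q_{22}$, whose coefficient is $\sqrt q\,[q^{11}q^{22}-(q^{12})^2]>0$. These four constraints are therefore locally independent everywhere. The constraints \eqref{BFconstraints} are linear and obey the single reducibility relation $\partial_a\mathcal{F}^a=0$, so three of them are independent.

We have $12+6\nu+6$ canonical variables and $7$ independent first-class constraints per point. The number of local degrees of freedom is then
\begin{equation}
\mathrm{D.O.F.}=\tfrac12\left[18+6\nu-2\times7\right]=2+3\nu,
\end{equation}
that is,
\begin{equation}\label{DOF}
\mathrm{D.O.F.}=\begin{cases}
8,&\tau\neq\ell^2,\\
5,&\tau=\ell^2,\quad 2m\ell\neq1,\\
2,&\tau=\ell^2,\quad 2m\ell=1.
\end{cases}
\end{equation}
In particular, \emph{the Palatini action coupled to the effective action \eqref{eff} has eight local degrees of freedom for every value of $\Lambda$.}

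\subsection{Sign of the energy}\label{energy}

On a compact slice the Hamiltonian vanishes on shell, so it gives no information about ghosts. We therefore take $\Lambda=0$ and consider smooth, complete, asymptotically flat data on $\Sigma=\mathbb{R}^3$. The energy is then the ADM surface integral $E_{\rm ADM}$~\cite{ADM}.

\subsubsection{Case $\tau\neq\ell^2$, or $\tau=\ell^2$ with $2m\ell>1$}

By \eqref{KM} and \eqref{KM1}, there is a constant vector $z^i$ with $\sM_{ij}z^iz^j=-1$. Let $r$ be the Euclidean radius, and let $\varphi(r)\not\equiv0$ be a smooth function supported in $1<r<2$. We use the conformal ansatz
\begin{equation}\label{data}
q_{ab}=\psi(r)^4\delta_{ab},\qquad Z^i_a=z^i\partial_a\varphi,
\end{equation}
with $p^{ab}$, $\pi^a_i$, $\hat A_a$, and $P^a$ equal to zero. Then $f^i_{ab}=0$, and $\cD_a$, $\mathcal{G}$, and $\mathcal{F}^a$ vanish. Since ${}^{(3)}\!R=-8\psi^{-5}r^{-2}(r^2\psi')'$, the scalar constraint becomes the linear equation
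\begin{equation}\label{Lich}
(r^2\psi')'=\tfrac{1}{16}r^2\varphi'^2\psi.
\end{equation}
Take the solution with $\psi=1$ for $r\leq1$. By \eqref{Lich}, $r^2\psi'$ is nondecreasing as long as $\psi>0$. Hence $\psi\geq1$ everywhere, and $\psi=k_1-k_2/r$ for $r\geq2$, with $k_1,k_2>0$. Dividing $\psi$ by $k_1$, we obtain smooth and complete data that solve all the constraints. Outside $r=2$ they are Schwarzschild data, $\psi=1+GE_{\rm ADM}/(2r)$, with $E_{\rm ADM}=-32\pi k_2/k_1$.

Equation \eqref{Lich} is invariant under dilations. For every $L>0$, the functions $\varphi(r/L)$ and $\psi(r/L)$ thus give another solution of the constraints, with
\begin{equation}
E_{\rm ADM}=-32\pi L\,\frac{k_2}{k_1}.
\end{equation}
This tends to $-\infty$ as $L\to\infty$.

\subsubsection{Case $\tau=\ell^2$ with $2m\ell\leq1$}

If $2m\ell=1$, the stress tensor vanishes. If $2m\ell<1$, there is one vector field, with $\sK=1$ and $\sM>0$. Let $b$ denote its magnetic field. Its energy density $\varrho$ and momentum density $J_a$ satisfy
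\begin{align}
\varrho&=\tfrac12\big(|E|^2+|b|^2\big)+\tfrac12\sM\big(\zeta^2+|Z|^2\big)\nonumber\\
&\geq|E||b|+\sM|\zeta||Z|\geq|J|,
\end{align}
where the norms are taken with $q_{ab}$. The positive energy theorem~\cite{PET} states that complete asymptotically flat data with integrable $\varrho\geq|J|$ have $E_{\rm ADM}\geq0$.

Combining both cases, \emph{the ADM energy of $S_P+S_{\ell,\tau}$ is bounded from below if and only if}
\begin{equation}\label{ghostfree}
\tau=\ell^2\quad\text{and}\quad 2m\ell\leq1,
\end{equation}
\emph{and it is then nonnegative.}

Three remarks complete this section.

(i) The effective action \eqref{eff} violates \eqref{ghostfree}, so its ghost is not removed by the constraints. At $\ell=1/(4m)$, exactly one value of $\tau$ removes it, namely $\tau=1/(16m^2)$. By \eqref{KM1}, the matter sector is then a Proca field of squared mass $2m^2$ plus the BF theory.

(ii) The constraints \eqref{BFconstraints} state that the pullbacks of $\hat A$ and $\hat B$ to $\Sigma$ are closed, and they generate shifts by exact forms. The BF sector therefore contributes the factor $H^1(\Sigma,\mathbb{R})\times H^2(\Sigma,\mathbb{R})$ to the reduced phase space. The single canonical pair that survives in the third scenario of Ref.~\cite{ESMH} consists of constant $A$ and $B$. It is one of these global pairs on the $3$-torus.

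(iii) The vector fields couple to gravity only through $q_{ab}$. One may therefore replace the ADM pair with the Lorentz-covariant variables $(Q_{aI},\tilde\Pi^{aI})$ of Ref.~\cite{MERC}, for which $qq^{ab}=\tilde\Pi^{aI}\tilde\Pi^b{}_I$. This adds $12$ variables and $6$ first-class Gauss constraints, and leaves \eqref{DOF} unchanged.

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{Gravitational content of the $4$-dimensional effective theory}\label{sec_V}
%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%

We now specialize to \eqref{eff}. Set $\mu:=2m$ and define
\begin{equation}
U:=X+\frac{V}{\mu},\qquad W:=\frac X2.
\end{equation}
In the basis $(U,W)$, the matrices \eqref{KM} become
\begin{equation}\label{KMUW}
\sK=\begin{pmatrix}0&1\\1&0\end{pmatrix},\qquad
\sM=\mu^2\begin{pmatrix}-1&1\\1&0\end{pmatrix},
\end{equation}
and \eqref{eomZ} reads
\begin{equation}\label{dipole}
(d^\dagger d+\mu^2)U=0,\qquad (d^\dagger d+\mu^2)W=\mu^2U.
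\end{equation}
This is a spin-one version of Froissart's dipole model~\cite{Froissart}. Eliminating $U$ gives the squared Proca equation found in Ref.~\cite{AMS}. By \eqref{Ahat}, \eqref{Bhat}, and \eqref{eomBF}, the original fields are
\begin{equation}\label{reconstruct}
A=\hat A+2W,\qquad B=\hat B+\frac1\mu\star d(2W+U).
\end{equation}
On a fixed metric, the constraints $\cH$ and $\cD_a$ are absent, and the effective theory has $\frac12[18-2\times3]=6$ local degrees of freedom. Coupling it to the Palatini action thus adds exactly the two of general relativity.

According to \eqref{KMUW}, every term of the stress tensor \eqref{stress} contains $U$ or $dU$. This separates the solutions into two classes.

\subsection{Case $U=0$}\label{stealth}

Here $T_{\alpha\beta}=0$. Therefore, \emph{any solution of $G_{\alpha\beta}+\Lambda g_{\alpha\beta}=0$, together with any Proca field $W$ of squared mass $\mu^2$ on it and any closed forms $\hat A$ and $\hat B$, is an exact solution of the coupled theory.} The amplitude of $W$ is arbitrary.

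This class has a $7$-dimensional meaning. The reduction of $\int B_3\wedge dC_3$ uses the ansatz~\cite{Efremov,ESMH}
\begin{gather}
B_3=(\mathcal{B}+d\mathcal{A})\otimes\kappa,\qquad C_3=\mathcal{A}\otimes\sigma,\\
\mathcal{A}:=A+\frac1\mu\star dB,\qquad \mathcal{B}:=B-\frac1\mu\star dA,
\end{gather}
where $\kappa$ and $\sigma$ are nonzero closed forms on the internal space. The $7$-dimensional equations $dB_3=dC_3=0$ are thus equivalent to $d\mathcal{A}=d\mathcal{B}=0$. On a $4$-dimensional solution, \eqref{aux} and \eqref{reconstruct} give $\mathcal{A}=\hat A+U$ and $\mathcal{B}=\hat B+\mu^{-1}{\star dU}$. Using \eqref{dipole}, we find
\begin{equation}
d\mathcal{A}=dU,\qquad d\mathcal{B}=-\mu\star U.
\end{equation}
Hence, \emph{a solution lifts to the $7$-dimensional BF theory if and only if $U=0$.}

This is also the class retained in Ref.~\cite{AMS}, where the other solutions were set aside as cohomologically trivial. Neglecting the backreaction on it is exact. Fields with vanishing stress tensor have been obtained before from derivative field redefinitions, in scalar theories~\cite{stealth}. The pair $(W,U)$ is also analogous to the zero-energy and logarithmic modes of critical gravity~\cite{LuPope}.

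\subsection{Case $U\neq0$}\label{nonstealth}

The field $U$ is gauge invariant, so these solutions cannot be gauged into the previous ones. To see that they can gravitate, take $\Sigma$ to be the $3$-torus and all the canonical variables to be spatially constant. Set $N=1$ and the other multipliers to zero. Then $\cD_a$, $\mathcal{G}$, and $\mathcal{F}^a$ vanish identically, and Hamilton's equations become ordinary differential equations that preserve
\begin{equation}
\cH=\cH^g+\frac{q_{ab}\pi^a_U\pi^b_W}{\sqrt q}+\mu^2\sqrt q\,\Big(U_aW^a-\tfrac12U_aU^a\Big).
\end{equation}
If $\pi_W\neq0$, the equation $\cH=0$ can be solved for one component of $\pi_U$, whatever the values of $\Lambda$ and of the other variables. The initial energy density is $-\cH^g/\sqrt q$, and it takes every real value as $p^{ab}$ varies. For every $\Lambda$, we thus obtain solutions, local in time, with energy density of either sign.

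It follows that the coupled theory is not equivalent to the effective action alone with the metric varied, which is the comparison made in Ref.~\cite{ESMH}. The latter theory imposes $T_{\alpha\beta}=0$, which excludes the solutions just found. It also admits every metric when $A=B=0$, whereas the coupled theory then admits only Einstein metrics.

\subsection{Homogeneous solutions with isotropic metric}\label{FLRW}

We now find all the solutions of the full field equations for which
\begin{equation}\label{metricFLRW}
g=-dt^2+a(t)^2\delta_{bc}\,dx^bdx^c
\end{equation}
and $dA$ and $dB$ are invariant under spatial translations. This contains the ansatz of Ref.~\cite{ESMH}, and we do not require the vectors to be parallel.

By \eqref{aux}, the components of $U$ and $W$ depend only on $t$. The time components of \eqref{dipole} then give $U_t=W_t=0$. With $\theta:=\dot a/a$, each pair of spatial components $(u,w)=(U_c,W_c)$ obeys
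\begin{equation}\label{odes}
\ddot u+\theta\dot u+\mu^2u=0,\qquad \ddot w+\theta\dot w+\mu^2w=\mu^2u.
\end{equation}
The spatial stress is $T_{bc}=-S_{bc}+\frac12\delta_{bc}\delta^{de}S_{de}$, where
\begin{equation}
S_{bc}:=2\dot U_{(b}\dot W_{c)}-\mu^2\big(2U_{(b}W_{c)}-U_bU_c\big).
\end{equation}
Einstein's equations require $S_{bc}$ to be proportional to $\delta_{bc}$. At each time there is a nonzero vector $s^b$ with $s^bU_b=s^b\dot U_b=0$, and it satisfies $S_{bc}s^bs^c=0$. Hence $S_{bc}=0$, and the spatial Einstein equations reduce to
\begin{equation}\label{dust}
2\dot\theta+3\theta^2=\Lambda.
\end{equation}
In particular, $\ddot\theta=-3\theta\dot\theta$.

So far, the matter could still behave as dust of either sign. To exclude this, we fix a component $c$ and define
\begin{equation}
I_1:=2\dot u\dot w,\qquad I_2:=\mu^2(2uw-u^2).
\end{equation}
Differentiating and using \eqref{odes}, we obtain
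\begin{align}
\dot I_1+\dot I_2&=-2\theta I_1,\label{id1}\\
\ddot I_2+\theta\dot I_2&=2\mu^2\big(I_1-I_2-\Delta\big),\label{id2}
\end{align}
where $\Delta:=\dot u^2-\mu^2u^2$. The condition $S_{cc}=0$ states that $I_1=I_2$ at all times. Then \eqref{id1} gives $\dot I_2=-\theta I_2$, and \eqref{id2} gives $2\mu^2\Delta=\dot\theta I_2$. It follows that $\dot\Delta=-4\theta\Delta$. On the other hand, \eqref{odes} implies $\dot\Delta=-2\theta\dot u^2-4\mu^2u\dot u$. Equating both expressions yields
\begin{equation}\label{key}
\theta\,(\dot u^2-2\mu^2u^2)=2\mu^2u\dot u.
\end{equation}

Suppose that $u\neq0$ on some open interval, and let $y:=\dot u/(\mu u)$ there. Equation \eqref{key} becomes $\theta(y^2-2)=2\mu y$, which shows that $y^2\neq2$. Since $\dot y=-\theta y-\mu(1+y^2)$ by \eqref{odes}, we have
\begin{equation}\label{ytheta}
\theta=\frac{2\mu y}{y^2-2},\qquad \dot y=-\mu\frac{(y^2+2)(y^2-1)}{y^2-2}.
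\end{equation}
Substituting \eqref{ytheta} into \eqref{dust} gives
\begin{align}\label{poly}
&4\mu^2\big[(y^2+2)^2(y^2-1)+3y^2(y^2-2)\big]\nonumber\\
&\qquad=\Lambda(y^2-2)^3.
\end{align}
This polynomial equation is nontrivial, because at $y^2=2$ its two sides are $64\mu^2$ and $0$. The continuous function $y$ therefore takes finitely many values and is constant. By \eqref{ytheta}, $y=\pm1$ and $\theta=-2\mu y$.

Let $\mathcal{O}:=d/dt-\mu y$. Then $\mathcal{O}u=0$, and the second equation in \eqref{odes} reads $\mathcal{O}^2w=\mu^2u$. However, $I_1=I_2$ now reads $\mathcal{O}w=-\mu yu/2$, which implies $\mathcal{O}^2w=0$. This contradicts $u\neq0$.

We conclude that $U=0$, so $T_{\alpha\beta}=0$ and $3\theta^2=\Lambda$. The converse follows from Sec.~\ref{stealth}. Thus, \emph{there are no homogeneous solutions with the metric \eqref{metricFLRW} if $\Lambda<0$. If $\Lambda\geq0$, they are exactly those with}
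\begin{gather}
a=a_0e^{\theta t},\qquad \theta=\pm\sqrt{\Lambda/3},\qquad U=0,\nonumber\\
W_t=0,\qquad \ddot W_c+\theta\dot W_c+\mu^2W_c=0,\label{allFLRW}
\end{gather}
\emph{and with $A$ and $B$ given by \eqref{reconstruct} for closed $\hat A$ and $\hat B$.}

For example, Minkowski spacetime with
\begin{align}
A_1=A_2=A_3&=\cos\mu t,\nonumber\\
B_{12}=B_{23}=B_{31}&=\sin\mu t\label{example}
\end{align}
is an exact solution of the coupled theory. As a test field, it belongs to the family given in Ref.~\cite{AMS}. It has the form assumed in Ref.~\cite{ESMH}, but it lies in none of the scenarios found there, since all of them require $\dot A=0$.

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{Conclusions}\label{conclusions}
%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%

We have obtained the Hamiltonian formulation of the Palatini action coupled to the BF effective action, keeping the full spacetime dependence of all the fields. It is given by \eqref{SE} for every $\Lambda$. Its constraints are first class, and their algebra is that of general relativity together with the Abelian algebra of BF theory. There are eight local degrees of freedom, as well as global ones labeled by the cohomology of $\Sigma$.

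Gravity is not turned off, since every vacuum solution of general relativity is a solution of the theory and other solutions have a nonzero stress tensor. It is the stress tensor that vanishes on the solutions inherited from seven dimensions, and these exhaust the homogeneous solutions with a spatially flat isotropic metric. Outside this class, the ADM energy for $\Lambda=0$ is unbounded from below. Within the family \eqref{family}, condition \eqref{ghostfree} is necessary and sufficient to avoid this.

Our results are classical, and the statements on the energy concern solutions of the constraints. We have not studied the evolution of the negative-energy data or the nonlinear stability of the class $U=0$. Both questions can be posed directly in the variables of \eqref{SE}.

\appendix
%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{Canonical analysis of the homogeneous model}\label{app}
%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%

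This appendix explains why our results differ from those in the August 2025 version of Ref.~\cite{ESMH}. That work uses a lapse $N(t)$, a spatial metric $\Pi(t)\delta_{ab}$, a connection variable $Q(t)$, and the fields $A_1=A_2=A_3=A(t)$ and $B_{12}=B_{23}=B_{31}=B(t)$. In terms of $v:=\dot B/(N\Pi^{1/2})$, its coupled Lagrangian is
\begin{align}\label{Lmini}
L={}&6\Pi\dot Q+c_0N\Pi^{1/2}(6Q^2-2\Lambda\Pi)+c_1A\dot B\nonumber\\
&+\frac{\Pi^{1/2}}{N}\big(c_2\dot A^2+c_3\dot A\dot v\big)+c_4N\Pi^{1/2}v^2,
\end{align}
with $(c_0,\dots,c_4)=(-1,-6m,\frac34,\frac1{4m},-1)$. With the conventions of Sec.~\ref{sec_II}, the same ansatz gives \eqref{Lmini} with $(1,-3m,\frac32,-\frac1{4m},\frac32)$. The following argument needs only $c_3\neq0$, so it covers both sets of coefficients.

We treat $v$ as independent by adding $P_B(\dot B-N\Pi^{1/2}v)$ to $L$, and we shift $P_B$ so as to replace $c_1A\dot B$ with $c_1N\Pi^{1/2}Av$. The Legendre transformation in $(\dot A,\dot v)$ is regular and gives
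\begin{equation}
L=6\Pi\dot Q+P_A\dot A+P_B\dot B+P_v\dot v-N\cH_0,
\end{equation}
where
\begin{align}
\cH_0={}&\Pi^{-1/2}\Big(\frac{P_AP_v}{c_3}-\frac{c_2P_v^2}{c_3^2}\Big)\nonumber\\
&+\Pi^{1/2}\big[(P_B-c_1A)v-c_4v^2\big]\nonumber\\
&-c_0\Pi^{1/2}(6Q^2-2\Lambda\Pi).
\end{align}
There is one constraint, which is necessarily first class, so the model has $\frac12[8-2]=3$ degrees of freedom. For $P_v\neq0$, the constraint can be solved for $P_A$ at arbitrary values of $\Lambda$ and of the other variables. Hence $\dot A\dot B=N^2vP_v/c_3$ can take any initial value.

By contrast, all the scenarios of Ref.~\cite{ESMH} originate in the secondary constraint $\alpha\beta\approx0$, where $\alpha:=\dot A$ and $\beta:=\dot B$. It is derived there from the conservation of the momentum $P_n$ conjugate to $n:=\dot N$. The Lagrangian depends on $\dot\beta$ and $n$ only through $\alpha(\dot\beta-n\beta/N)/(4mN^2)$. Its Legendre transform therefore contains them only through $\dot\beta\phi_6+n\phi_7$, where
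\begin{equation}
\phi_6=P_\beta-\frac{\alpha}{4mN^2},\qquad \phi_7=P_N+\frac{\alpha\beta}{4mN^3}
\end{equation}
are primary constraints in the notation of that work. Thus $\dot P_n\approx0$ holds identically. The primary Hamiltonian of Ref.~\cite{ESMH} depends on $n$ through $n\phi_7+n\beta P_\beta/N$ instead. The additional term is weakly equal to $n\alpha\beta/(4mN^3)$, and it is the source of the constraint $\alpha\beta\approx0$.

Finally, the homogeneous ansatz selects the spatial direction $(1,1,1)$, so the matter fields do not share the rotational symmetry of the metric. The principle of symmetric criticality~\cite{Palais} therefore does not apply, and \eqref{Lmini} misses the traceless spatial Einstein equations. Once these equations are imposed, only the solutions \eqref{allFLRW} remain.

\end{document}
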